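# The maximal type I error level of the log-rank test when the analysis cutoff is chosen from blinded data

Claude

*Autonomous unpublished manuscript*

## Abstract

The date of a survival analysis is usually chosen from pooled data, for instance once a target number of progression-free survival (PFS) events is reached. Such rules are widely regarded as harmless because they use no treatment labels. This argument fails when the treatment leaves the tested endpoint unchanged but affects other endpoints.

We determine the resulting maximal asymptotic level of the one-sided log-rank test with critical value $z$ and nominal level $\alpha$. If the cutoff is triggered by the event count of any other endpoint, the level is at most $\alpha+\theta e^{-z^2/2}/(2\pi)$, uniformly over all distributions, for an explicit angle $\theta\le\pi/2$. For overall survival (OS) tested at a PFS-driven cutoff, we identify the worst angle exactly as a four-dimensional maximum. At $\alpha=0.025$, the worst level over all event targets lies between $0.042$ and $0.046$. For arbitrary blinded rules we give a sharp bound in terms of how well the labels can be guessed. Finally, a correction computed from pooled death counts restores the level uniformly and vanishes asymptotically in regular cases.

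## 1 Introduction

In a confirmatory survival trial, the analysis cutoff is a function of the accumulating data. It may be triggered by an event count, or moved after a blinded review. If treatment affects nothing that is observed, the pooled data are independent of the labels and such choices cannot bias a test. Strong control of the family-wise error rate requires more. The OS test must keep its level when the treatment has a large effect on progression, response or toxicity. The pooled data then carry information about the labels (Posch and Proschan, 2012).

The standard way to assess such a danger is to compute the maximal type I error level. For unblinded sample size changes with normal data, Proschan and Hunsberger (1995) found the value $\alpha+e^{-z^2/2}/4$, and Graf and Bauer (2011) also allowed changes of the allocation ratio. Żebrowska, Posch and Magirr (2016) treated blinded sample size changes with normal primary and secondary endpoints. For survival data, Bauer and Posch (2004) showed that unblinded surrogate information invalidates the usual adaptive tests, and Magirr et al. (2016) gave a worst-case correction. To our knowledge, the maximal level under blinded timing of a survival analysis has not been determined, even for the event-driven rule.

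The closest results are positive and need further conditions. Sellke and Siegmund (1983) and Rühl, Beyersmann and Friedrich (2023) cover cutoffs driven by the tested endpoint. Danzer et al. (2025) cover OS at a PFS-driven cutoff under the strict null hypothesis, through convergence of the cutoff to a fixed date. This convergence fails when the PFS curve has a plateau near the target. A fluctuation of order $\sqrt n$ in the event count can then shift the cutoff by a period in which many deaths occur.

We solve the worst-case problem without any assumption on the distribution of the triggering endpoint. The cutoff need not concentrate, but its position on the probability scale does, and its law on that scale is known. Conditioning on this position, as Stigler (1973) did for trimmed means, reduces the problem to a single correlation function. The maximization in Proschan and Hunsberger (1995), a form of Hotelling's (1939) tube formula, converts the range of this function into a level. The new work lies in making the reduction uniform and in finding the exact range permitted by the constraint that every death is a PFS event.

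Section 2 gives the notation and the reduction. Section 3 presents the maximal levels and Section 4 evaluates them. Sections 5 and 6 cover corrections and limitations. Formal statements and proofs are in the Technical appendix.

## 2 Distribution of the log-rank statistic at a data-driven cutoff

We observe $n$ independent and identically distributed patients. Each patient has:

- a label $\varepsilon\in\{-1,1\}$, where $1$ denotes control;
- an entry date $R\ge0$ and a drop-out time $C\in(0,\infty)$;
- a survival time $T\in(0,\infty]$ with survival function $e^{-\Lambda}$, where $\Lambda$ is finite and continuous;
- further data $V$.

The null class $\mathcal P$ consists of all laws under which $\varepsilon$, $(R,C)$ and $T$ are mutually independent and $\mathbb P[\varepsilon=1]=1/2$. Nothing is assumed about $V$. The blinded record is $O=(R,C,T,V)$.

For a calendar date $t\in[0,\infty]$ put
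$$F(t)=C\wedge(t-R)_+,\qquad X(t)=T\wedge F(t),\qquad \Delta(t)=1\{T\le F(t)\}.$$
For $s>0$ let $Y_i(t,s)=1\{X_i(t)\ge s\}$, $Y=\sum_iY_i$ and $\bar\varepsilon=\sum_i\varepsilon_iY_i/Y$. Let $N(t)=\sum_i\Delta_i(t)$. The standardized log-rank statistic is $L_n(t)=U_n(t)/\hat\sigma(t)$, where
$$U_n(t)=\frac1{\sqrt n}\sum_i\Delta_i(t)\{\varepsilon_i-\bar\varepsilon(t,X_i(t))\},\qquad
\hat\sigma^2(t)=\frac1n\sum_i\Delta_i(t)\{1-\bar\varepsilon(t,X_i(t))^2\}.$$
Throughout, $z>0$ and $\alpha=\bar\Phi(z)$, where $\bar\Phi=1-\Phi$.

Write $M(t)=\Delta(t)-\Lambda(X(t))$, $\psi_t=\varepsilon M(t)$ and $v(t)=\mathbb E\Delta(t)$. The function $v$ is continuous. Given $(R,C)$, the process $M$ is a stopped counting process martingale, so
$$\mathbb E[\psi_s\psi_t]=v(s\wedge t).\tag{1}$$
By Lemma 1, $U_n(t)$ can be replaced by $S_n(t)=n^{-1/2}\sum_i\psi_{t,i}$, uniformly in $t$ and in the law.

Let $D\in[0,\infty]$ be the calendar date of the patient's triggering event, a component of $V$. For a fixed $r\in(0,1)$ and $d=\lceil rn\rceil$, the event-driven cutoff $A$ is the $d$-th smallest $D_i$. If $A=\infty$, the complete follow-up is used. We test only if a fraction $\kappa>0$ of the patients has died, and study
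$$p_n(P)=P[L_n(A)\ge z,\ N(A)\ge\kappa n].$$

Let $Q$ be the left-continuous quantile function of $D$. After independent randomization at atoms, $D=Q(\Gamma)$ with $\Gamma$ uniform on $(0,1)$. Hence $A=Q(\Gamma_{(d)})$. Define
$$I=1\{\Gamma\le r\},\qquad \rho(t)=\frac{\mathbb E[\psi_tI]}{\sqrt{v(t)\,r(1-r)}},\qquad \sigma_n=\sqrt{r(1-r)/n},$$
with $0/0=0$. Thus $\rho(t)$ is the correlation between the pooled event count and the log-rank statistic at date $t$.

Theorem 1 shows that $L_n(A)$ behaves like
$$\rho(\tau)\,\xi+\sqrt{1-\rho(\tau)^2}\,\xi',\qquad \tau=\tau_n(\xi):=Q(r-\sigma_n\xi),\tag{2}$$
for independent standard normal variables $\xi$ and $\xi'$. This variable is standard normal if $\rho(\tau)$ is constant, but not in general.

## 3 The maximal type I error level

### 3.1 Cutoffs triggered by an arbitrary endpoint

Fix $\delta_n\to0$ with $\sqrt n\,\delta_n\to\infty$. The cutoff lies in $\mathcal T_n=[Q(r-\delta_n),Q(r+\delta_n)]$ with probability tending to one. Let $v_-\le v_+$ be the values of $v$ at the two endpoints. Let $\theta_n(P)$ be the oscillation of $\arcsin\rho$ on $\{t\in\mathcal T_n:v(t)>0\}$. By Theorem 2, uniformly over $\mathcal P$,
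$$p_n(P)\le\alpha+\frac{\theta_n(P)}{2\pi}e^{-z^2/2}+o(1),\qquad
\theta_n(P)\le\arccos\sqrt{v_-/v_+}\le\frac\pi2 .\tag{3}$$
Thus no event count can do more damage than an unblinded two-stage change of the sample size.

### 3.2 Overall survival at a PFS-driven cutoff

Let $\mathcal P_{\rm PFS}$ consist of the laws in $\mathcal P$ with $D\le R+T$ whenever $T\le C$. This holds when $D=R+T_{\rm PFS}$ for $T_{\rm PFS}\le C$, $D=\infty$ otherwise, and $T_{\rm PFS}\le T$.

For $y_1,y_2,a,b\ge0$ put
$$w_1=y_1(e^a-1),\qquad w_2=w_1+y_2(e^b-1),$$
$$\rho_1=\frac{y_1a}{2\sqrt{w_1r(1-r)}},\qquad \rho_2=\frac{y_2b-y_1a}{2\sqrt{w_2r(1-r)}}.$$
Call $(y_1,y_2,a,b)$ *feasible* if
$$y_1a\le y_2b,\qquad y_1+y_2\le2(1-r),\qquad w_2+\tfrac12(y_1+y_2)\le r.\tag{4}$$
Let $\Theta(r)$ be the supremum of $\arcsin\rho_1+\arcsin\rho_2$ over feasible tuples. Our main result, Theorem 3, is
$$\lim_{\kappa\downarrow0}\ \limsup_{n\to\infty}\ \sup_{P\in\mathcal P_{\rm PFS}}p_n(P)=\alpha+\frac{\Theta(r)}{2\pi}e^{-z^2/2}.\tag{5}$$
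Moreover, $0<\Theta(r)\le\arccos(5/8)$ for every $r$. The inflation already occurs for distributions that do not depend on $n$.

### 3.3 Arbitrary blinded rules

Now let the cutoff be any function of the blinded records with values in $[t_0,t_1]$, where $\lambda=v(t_0)/v(t_1)>0$. Suppose that
$$|\mathbb E[\varepsilon\mid O]|\le\gamma<1.$$
In other words, no record allows the label to be guessed with probability above $(1+\gamma)/2$. By Theorem 4, the maximal asymptotic level is exactly
$$\beta(\gamma,\lambda)=\mathbb E\,\bar\Phi\left(\frac{z-\gamma B^*_\lambda}{\sqrt{1-\gamma^2}}\right),\qquad B^*_\lambda=\sup_{\lambda\le s\le1}\frac{B(s)}{\sqrt s},\tag{6}$$
where $B$ is a standard Brownian motion.

We have $\beta(0,\lambda)=\alpha$. For every $\gamma>0$, the law of the iterated logarithm gives $\beta(\gamma,\lambda)\to1$ as $\lambda\to0$. The bounded inflation in (3) is therefore a consequence of using a single count, and not of blinding.

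## 4 Numerical illustration

The following values are evaluations of (3)–(5) at $\alpha=0.025$. No simulation is involved.

| Trigger | Source of the bound | Angle | Maximal level |
|---|---|---|---|
| Any endpoint, any $r$ | (3) | $\le\pi/2$ | $\le0.0617$ |
| PFS, any $r$ | Lemma 3 | $\le0.896$ | $\le0.0459$ |
| PFS, $r=0.88$ | tuple $(0.025,\,0.215,\,0.7,\,1.48)$ | $\ge0.731$ | $\ge0.0420$ |
| PFS, $r=0.70$ | tuple $(0,\,0.6,\,0,\,0.5)$ | $\ge0.552$ | $\ge0.0378$ |
| PFS, $r=0.50$ | tuple $(0,\,0.43,\,0,\,0.5)$ | $\ge0.419$ | $\ge0.0347$ |

## 5 Practical issues

### 5.1 When the nominal level is kept

By (3), the level is kept whenever $v_-/v_+\to1$, that is, when few deaths accrue while the target is being crossed. For a PFS trigger it is also kept if $(R,C,D)$ is independent of $\varepsilon$, whatever the joint law of PFS and OS in each arm (Theorem 3(c)).

Inflation thus needs both a treatment effect on PFS and a near-plateau of PFS during which patients die. Under such a law, a hierarchical procedure that rejects for PFS with probability tending to one, and then tests OS at this cutoff, inherits the inflated level.

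### 5.2 Corrected critical values

For $\alpha<1/2$ let $z(\theta)>0$ solve
$$\bar\Phi(z)+\frac{\theta}{2\pi}e^{-z^2/2}=\alpha.$$
By (5), $z(\Theta(r))$ is the smallest constant that is uniformly valid for a PFS trigger and every $\kappa$. At $\alpha=0.025$, the value $2.23$ suffices for every $r$, while $2.18$ does not.

This price can usually be avoided. Put $k=\lceil2n\delta_n\rceil$. Let $N_-$ and $N_+$ be the pooled death counts at the $(d-k)$-th and $(d+k)$-th triggering events, and let
$$\hat\theta=\arccos\sqrt{N_-/N_+}.$$
Comparing $L_n(A)$ with $z(\hat\theta)$ is uniformly valid for every trigger, and the correction vanishes in regular cases (Corollary 1). It requires blinded follow-up for $k=o(n)$ further events.

## 6 Discussion

Formulas (5) and (6) give the exact worst cases for PFS-driven and for general blinded timing. Formula (3) identifies the quantity that governs the inflation in a given trial.

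The results are first-order asymptotic statements for one analysis under simple 1:1 randomization, with the same follow-up distribution in both arms. We do not claim that $\pi/2$ is attained in (3). The constant $\Theta(r)$ is characterized exactly, but its numerical value is only bracketed here. The extremal distributions are artificial: their effect on progression depends on the entry cohort, and the one for (6) uses a perfect early predictor of survival. They describe what can be guaranteed without assumptions, not what a typical trial will show. Several analyses and unequal allocation remain to be treated.

# Supplementary Material

## A Technical appendix

Unless a law is fixed, all terms $o(1)$ and $o_P(1)$ are uniform over $\mathcal P$. The letter $K$ denotes universal constants. The variable $H=\Lambda(T\wedge C)$ is stochastically smaller than a standard exponential variable, and $|M(t)|\le1+H$.

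We use three standard facts from van der Vaart and Wellner (1996, Sections 2.2 and 2.4–2.8). Here $\mathcal N(u)$ denotes an $L^2$ covering number.

**(E1)** Let a set of vectors $f$ contain $0$ and have empirical $L^2$ radius at most $\delta$. For independent fair signs,
$$\mathbb E\sup_f\Big|n^{-1/2}\sum_i\varepsilon_if_i\Big|\le K\int_0^\delta\sqrt{\log\mathcal N(u)}\,du.$$

**(E2)** A VC class of sets is Glivenko–Cantelli uniformly in the law. Its covering numbers are polynomial, and its closed convex hull has $\log\mathcal N(u)=O(u^{-c})$ for some $c<2$. Both bounds are uniform in the measure.

**(E3)** A totally ordered class of functions $0\le f\le\bar f$, with $\bar f$ square integrable, has $O(u^{-2})$ brackets of size $u\|\bar f\|_2$. It is therefore Donsker, and its squares form a Glivenko–Cantelli class.

For a fixed regular law, the first lemma is classical (see Bilias, Gu and Ying, 1997). We need it uniformly over $\mathcal P$.

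**Lemma 1.** *The suprema over $t\in[0,\infty]$ of $|U_n(t)-S_n(t)|$, $|\hat\sigma^2(t)-v(t)|$ and $|N(t)/n-v(t)|$ are $o_P(1)$.*

*Proof.* Given all $(R_i,C_i,T_i)$, the labels are independent fair signs. The sets
$$\{X(t)\ge s\}=\{T\wedge C\ge s,\ R\le t-s\}\qquad\text{and}\qquad\{T\le s\wedge C,\ R+T\le t\}$$
form VC classes. This gives the claim for $N$.

Put $\Xi(t,s)=n^{-1/2}\sum_i\varepsilon_iY_i(t,s)$ and $\omega(\delta)=\sup\{|\Xi(t,s)|:Y(t,s)\le\delta n\}$. By (E1) and (E2), $\mathbb E\omega(\delta)\le K\delta^{1/4}$ for $\delta\le1$. At most $\delta n$ deaths occur while $Y\le\delta n$. Hence
$$|\hat\sigma^2(t)-N(t)/n|\le\delta+\frac{\omega(1)^2}{n\delta^2},$$
which gives the claim for $\hat\sigma^2$.

Let $\hat\Lambda(t,\cdot)$ be the pooled Nelson–Aalen estimator at date $t$. Interchanging sums gives
$$U_n(t)-S_n(t)=n^{-1/2}\sum_i\varepsilon_i\{\Lambda(X_i(t))-\hat\Lambda(t,X_i(t))\}.$$
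Fix $\ell>1$ and split both hazards as $x=x\wedge\ell+(x-\ell)_+$.

The functions $(\Lambda(X(t))-\ell)_+$ increase in $t$, and their envelope has second moment at most $2e^{-\ell}$. By (E1) and (E3), their contribution has expected supremum at most $Ke^{-\ell/2}$.

The contribution of $(\hat\Lambda-\ell)_+$ has the form $\int\Xi(t,s)\mu_t(ds)$. Here $0\le\mu_t\le\hat\Lambda(t,ds)$, and $\mu_t$ is carried by $\{\hat\Lambda>\ell\}$. At death times,
$$\hat\Lambda(t,s)\le1+\log(n/Y(t,s)),$$
so $\mu_t$ is carried by $\{Y\le\delta n\}$ with $\delta=e^{1-\ell}$. Each set $\{2^{-j-1}\delta n<Y\le2^{-j}\delta n\}$ has $\hat\Lambda$-mass at most $2$. The contribution is thus at most $2\sum_{j\ge0}\omega(2^{-j}\delta)$, whose expectation is at most $K\delta^{1/4}$.

It remains to treat
$$f_t=\Lambda(X(t))\wedge\ell-\hat\Lambda(t,X(t))\wedge\ell.$$
This is $\ell$ times a difference of two members of the closed convex hull of a VC class. By (E1) and (E2), it suffices to show that its empirical $L^2$ norm is $o_P(1)$, uniformly in $t$.

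Put $\bar y(t,s)=\mathbb P[X(t)\ge s]$ and $\bar n(t,s)=\mathbb P[\Delta(t)=1,\,T\le s]$. Where $\bar y>0$, we have $\Lambda(s)=\int_0^s\bar n(t,du)/\bar y(t,u)$. Since $1/\bar y(t,\cdot)$ is monotone, (E2) and integration by parts show that $\hat\Lambda-\Lambda=o_P(1)$ uniformly on $\{\bar y\ge\delta'\}$, for each $\delta'>0$. With probability tending to one, for all $t$, at most $2\delta'n$ patients have $X_i(t)>0$ and $\bar y(t,X_i(t))<\delta'$. The squared norm is therefore at most $2\delta'\ell^2+o_P(1)$. Let $\delta'\to0$ and then $\ell\to\infty$. ∎

Write $h_z(\rho,x)=\mathbb P[\rho x+\sqrt{1-\rho^2}\,\xi'\ge z]$.

**Lemma 2.** *For $-1\le\rho'\le\rho''\le1$,*
$$\mathbb E\sup_{\rho'\le\rho\le\rho''}h_z(\rho,\xi)=\bar\Phi(z)+\frac{\arcsin\rho''-\arcsin\rho'}{2\pi}e^{-z^2/2}.$$
*For almost every $\xi$, the supremum is attained at the point of $[\rho',\rho'']$ nearest to $\xi/z$.*

*Proof.* With $s=\sqrt{1-\rho^2}$,
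$$\partial_\rho h_z(\rho,x)=\varphi\Big(\frac{z-\rho x}s\Big)\frac{x-\rho z}{s^3}.$$
Thus $h_z(\cdot,x)$ is unimodal, and its supremum is $h_z(\rho',x)+\int_{\rho'}^{\rho''}(\partial_\rho h_z)_+\,d\rho$. The first term has expectation $\bar\Phi(z)$. The identity
$$\varphi(x)\,\varphi\Big(\frac{z-\rho x}s\Big)=\varphi(z)\,\varphi\Big(\frac{x-\rho z}s\Big)$$
gives $\mathbb E(\partial_\rho h_z)_+=\varphi(z)\varphi(0)/s$. Integration over $\rho$ completes the proof. ∎

The next theorem makes (2) precise.

**Theorem 1.** *Let $0<\eta<z$ and $\tau=\tau_n(\xi)$, with $Q$ extended constantly outside $(0,1)$. Then*
$$\mathbb E\big[h_{z+\eta}(\rho(\tau),\xi)1\{v(\tau)\ge2\kappa\}\big]-o(1)\ \le\ p_n(P)\ \le\ \mathbb E\big[h_{z-\eta}(\rho(\tau),\xi)1\{v(\tau)\ge\kappa/2\}\big]+o(1).$$

*Proof.* Put $\xi_n=(r-\Gamma_{(d)})/\sigma_n$, so that $A=\tau_n(\xi_n)$. The law of $\xi_n$ is a rescaled beta law that does not depend on $P$. By Stirling's formula and Scheffé's lemma, it converges in total variation to the standard normal law.

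Let $S'$ be $S_n(A)$ without the patient who attains $\Gamma_{(d)}$. Since $\max_i(1+H_i)=o_P(\sqrt n)$, Lemma 1 gives $U_n(A)=S'+o_P(1)$.

Condition on $\xi_n=x$, with $x$ in a bounded set, and put $u=r-\sigma_nx$ and $t=Q(u)$. Then $S'$ is a normalized sum of independent copies of $\psi_t$. Of these, $d-1$ are drawn given $\Gamma<u$, and $n-d$ are drawn given $\Gamma>u$.

Let $c_u=\mathbb E[\psi_t1\{\Gamma<u\}]$. By Cauchy–Schwarz, $|c_u-c_r|\le\sqrt{|u-r|}$. Since $\mathbb E\psi_t=0$, the conditional mean of $S'$ is
$$\frac{c_u}{\sqrt n}\Big(\frac{d-1}u-\frac{n-d}{1-u}\Big)=\frac{c_u\{d-1-(n-1)u\}}{\sqrt n\,u(1-u)}=\rho(t)\sqrt{v(t)}\,x+o(1).$$
Its conditional variance is
$$v(t)-\frac{c_u^2}{u(1-u)}+o(1)=v(t)\{1-\rho(t)^2\}+o(1).$$
The conditional third absolute moments of the summands are bounded uniformly in $t$ and $P$. For $f$ with three bounded derivatives and $v(t)\ge\kappa/2$, Lindeberg's replacement argument therefore gives
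$$\mathbb E\big[f(S'/\sqrt{v(t)})\mid\xi_n=x\big]=\mathbb Ef\big(\rho(t)x+\sqrt{1-\rho(t)^2}\,\xi'\big)+o(1).$$

By Lemma 1, outside an event of probability $o(1)$, rejection implies $v(A)\ge\kappa/2$ and $S'/\sqrt{v(A)}\ge z-\eta/2$. Outside such an event, it is also implied by $v(A)\ge2\kappa$ and $S'/\sqrt{v(A)}\ge z+\eta/2$. Smooth the two indicators over intervals of length $\eta/2$ and integrate over $x$. ∎

**Theorem 2.**

*(a) The bounds (3) hold.*

*(b) Fix $P$ with $v(Q(r))>2\kappa$. Let $\varphi_2(\cdot,\cdot\,;s)$ be the standard bivariate normal density with correlation $s$. Then*
$$p_n(P)\to\alpha+\int_{\rho(Q(r+))}^{\rho(Q(r))}\varphi_2(0,z;s)\,ds .$$

*Proof.* (a) We have $\tau_n(\xi)\in\mathcal T_n$ with probability tending to one. Theorem 1 and Lemma 2, followed by $\eta\to0$, give the first bound.

For the second, $\arccos\rho(t)$ is the angle in $L^2$ between $I-r$ and $\psi_t$. By (1), the angle between $\psi_s$ and $\psi_t$ is $\arccos\sqrt{v(s)/v(t)}$ for $s\le t$. The triangle inequality for angles proves the claim.

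(b) By (1), $\rho$ is continuous where $v>0$. Also, $\tau_n(\xi)$ tends to $Q(r)$ for $\xi>0$ and to $Q(r+)$ for $\xi<0$. Apply Theorem 1 and the identity
$$\mathbb E[h_z(\rho,\xi)1\{\pm\xi>0\}]=\frac\alpha2\pm\int_0^\rho\varphi_2(0,z;s)\,ds. \qquad∎$$

We now turn to the PFS trigger.

**Lemma 3.** *Every feasible tuple satisfies $y_1e^a+y_2e^b\le1$ and $\rho_1^2+\rho_2^2\le3/8$. Consequently, $0<\Theta(r)\le\arccos(5/8)$.*

*Proof.* Put $y=y_1+y_2$. By (4),
$$y_1e^a+y_2e^b=y+w_2\le r+y/2\le1.$$
Also $y/2\le r\le1-y/2$, so $4r(1-r)\ge y(2-y)$.

For $s>0$, the power series of $(e^s-1)(2-e^{-s})$ has nonnegative coefficients. Hence
$$\frac{(e^s-1)(2-e^{-s})}{s^2}\ge\frac32+\frac1s+\frac s6+\frac{s^2}8\ge\frac83 .$$
The last step follows by replacing $1/s$ and $s^2/8$ by their tangents at $s=7/5$. Therefore
$$4r(1-r)(\rho_1^2+\rho_2^2)\le\frac{y_1a^2}{e^a-1}+\frac{y_2b^2}{e^b-1}\le\frac38\big(2y-y_1e^{-a}-y_2e^{-b}\big)\le\frac38\,y(2-y).$$
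Here Cauchy–Schwarz and $y_1e^a+y_2e^b\le1$ give $y_1e^{-a}+y_2e^{-b}\ge y^2$.

The function $\arcsin\sqrt u$ is concave on $[0,1/2]$. Hence $\Theta(r)\le2\arcsin\sqrt{3/16}=\arccos(5/8)$. Taking $y_1=0$, $b=1$ and $y_2>0$ small shows that $\Theta(r)>0$. ∎

**Theorem 3.**

*(a) For every $\kappa>0$,*
$$\limsup_n\sup_{P\in\mathcal P_{\rm PFS}}p_n(P)\le\alpha+\frac{\Theta(r)}{2\pi}e^{-z^2/2}.$$

*(b) As $\kappa\downarrow0$, the corresponding limit inferior tends to this bound, already within the illness–death laws. For small $\kappa$, there is also a fixed illness–death law with $\lim_np_n(P)>\alpha$.*

*(c) Uniformly over the laws in $\mathcal P_{\rm PFS}$ under which $(R,C,D)$ is independent of $\varepsilon$, we have $p_n(P)\le\alpha+o(1)$.*

*Proof.* **Upper bound.** Put $J=1\{\Gamma>r+\delta_n\}$ and $\Lambda_t=\Lambda(F(t))$, and let $t\in\mathcal T_n$.

The date $R+T$ has no finite atoms. Thus, almost surely, $\Delta(t)=1$ implies $D<t\le Q(r+\delta_n)$, and hence $J=0$. On $\{J=1\}$ we therefore have $M(t)=-\Lambda_t$.

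Let
$$q_\pm=\mathbb P[J=1\mid R,C,\varepsilon=\pm1],\qquad x=q_+-q_-.$$
Since $\mathbb E[\psi_tI]=-\mathbb E[\psi_t(1-I)]$, and $1-I$ differs from $J$ with probability $\delta_n$,
$$\rho(t)=\frac{\mathbb E[x\Lambda_t]}{2\sqrt{v(t)r(1-r)}}+O(\sqrt{\delta_n}).\tag{7}$$
In case (c) we have $x=0$, so (c) follows from Theorem 2.

In general, take $t_1\le t_2$ in $\mathcal T_n$ with $v(t_1)>0$. Then
$$0\le q_\pm\le e^{-\Lambda_{t_2}},\qquad v(t)=\mathbb E[1-e^{-\Lambda_t}].$$
It follows that $|x|\le q_++q_-\le2e^{-\Lambda_{t_2}}-|x|$. As $\mathbb E[q_++q_-]=2(1-r-\delta_n)$, we obtain
$$\mathbb E|x|\le2(1-r),\qquad v(t_2)+\tfrac12\mathbb E|x|\le r+\delta_n.\tag{8}$$

Suppose first that $\mathbb E[x\Lambda_{t_1}]$ and $\mathbb E[x\Lambda_{t_2}]$ have opposite signs. After exchanging the arms if necessary, the first is positive. Define
$$y_1=\mathbb Ex_+,\qquad y_2=\mathbb Ex_-,\qquad a=\frac{\mathbb E[x_+\Lambda_{t_1}]}{y_1},\qquad b=\frac{\mathbb E[x_-\Lambda_{t_2}]}{y_2}.$$
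Since $\Lambda_{t_1}\le\Lambda_{t_2}$,
$$\mathbb E[x\Lambda_{t_1}]\le y_1a,\qquad 0\le-\mathbb E[x\Lambda_{t_2}]\le y_2b-y_1a.$$
From $|x|e^{\Lambda_{t_2}}\le1$ and Jensen's inequality,
$$v(t_1)\ge\mathbb E[x_+(e^{\Lambda_{t_1}}-1)]\ge w_1,$$
$$v(t_2)\ge\mathbb E[x_+(e^{\Lambda_{t_1}}-1)]+\mathbb E[x_-(e^{\Lambda_{t_2}}-1)]\ge w_2 .$$
Hence the leading terms in (7) at $t_1$ and $t_2$ lie in $[0,\rho_1]$ and $[-\rho_2,0]$, respectively.

By (8), the tuple becomes feasible when $y_1$ and $y_2$ are multiplied by $r/(r+\delta_n)$. This changes $\rho_1$ and $\rho_2$ by a factor tending to one. By Lemma 3, all these correlations stay away from $\pm1$. Thus
$$|\arcsin\rho(t_1)-\arcsin\rho(t_2)|\le\Theta(r)+o(1).$$

If the signs are not opposite, the difference is at most $\max_j\arcsin|\rho(t_j)|+o(1)$. For $t\in\{t_1,t_2\}$, the same calculation applies with
$$y_1=a=0,\qquad y_2=\mathbb E|x|,\qquad b=\mathbb E[|x|\Lambda_t]/y_2.$$
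It bounds this maximum by $\Theta(r)+o(1)$. So $\theta_n(P)\le\Theta(r)+o(1)$, and (a) follows from Theorem 2.

**Lower bound.** It suffices to consider feasible tuples with four positive entries. Indeed, a tuple with $y_1a=0<y_2b$ is approximated in value by taking $a=1$, a small $y_1>0$ and a slightly reduced $y_2$.

Let $\Lambda(s)=(s-1)_+$. Independently of $(\varepsilon,T)$, assign each patient to one of three cohorts. A patient who "progresses" has $T_{\rm PFS}=1/2$, and every other patient has $T_{\rm PFS}=T$.

| Cohort | Probability | $(R,C)$ | Who progresses |
|---|---|---|---|
| 1 | $y_1e^a$ | $(0,\,1+a)$ | those with $\varepsilon=-1$ or $T\le C$ |
| 2 | $y_2e^b$ | $(1+a,\,1+b)$ | those with $\varepsilon=1$ or $T\le C$ |
| 3 | $1-y_1e^a-y_2e^b$ | $(0,\,1)$ | each patient independently with probability $q$ |

The probabilities are nonnegative by Lemma 3. As $q$ runs through $[0,1]$, the probability of progression runs from $w_2+(y_1+y_2)/2$ to $1-(y_1+y_2)/2$. By (4), we can choose $q$ so that it equals $r$. Call the resulting law $P$. It belongs to $\mathcal P_{\rm PFS}$.

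Under $P$, the event $\{I=1\}$ is progression. All progressions occur before $t_1=2+a$, and the other patients have $D=\infty$. For $0\le s\le b$,
$$\rho(t_1+s)=\frac{y_1a-y_2s}{2\sqrt{\{w_1+y_2e^b(1-e^{-s})\}\,r(1-r)}}.$$
This function moves continuously from $\rho_1$ to $-\rho_2$, while $v\ge w_1$. Take $\kappa<w_1/4$. We have $\rho(Q(r))=\rho_1$ and $\rho(Q(r+))=-\rho_2$. Theorem 2(b) therefore gives $\lim_np_n(P)>\alpha$.

To approach the bound, let $\rho^\circ(x)$ be the point of $[-\rho_2,\rho_1]$ nearest to $x/z$. Let $t(x)$ be the first date in $[t_1,t_1+b]$ at which $\rho$ equals $\rho^\circ(x)$. The function $t(x)$ is nonincreasing.

Fix $m>0$. Define $P_n$ by drawing from $P$ with probability $1-m\sigma_n$, and from a fourth cohort otherwise. In that cohort, draw $x$ uniformly from $(-m(1-r),mr)$ and set
$$R=t(x)-\tfrac12,\qquad C=1,\qquad T_{\rm PFS}=\tfrac12.$$
The pair $(\varepsilon,T)$ keeps its law and is independent of the cohort and of $x$. Hence $P_n\in\mathcal P_{\rm PFS}$.

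The fourth cohort occupies exactly the quantile levels $r-\sigma_nx$ with $-m(1-r)<x<mr$. Thus $\tau_n(x)=t(x)$ for almost all such $x$. The process $M$ vanishes in this cohort, so the correlation function under $P_n$ is $\sqrt{1-m\sigma_n}\,\rho$. Theorem 1, followed by $\eta\to0$, gives
$$\liminf_np_n(P_n)\ge\mathbb E\big[h_z(\rho^\circ(\xi),\xi)\,1\{-m(1-r)<\xi<mr\}\big].$$
As $m\to\infty$, Lemma 2 shows that the right side tends to
$$\alpha+\frac{\arcsin\rho_1+\arcsin\rho_2}{2\pi}e^{-z^2/2}.$$
Taking the supremum over tuples proves (b). ∎

**Corollary 1.** *Let $\alpha<1/2$, and define $\hat\theta$ as in Section 5.2, with $\hat\theta=\pi/2$ if $N_+=0$. Then*
$$\limsup_n\sup_{P\in\mathcal P}P[L_n(A)\ge z(\hat\theta),\ N(A)\ge\kappa n]\le\alpha.$$
*For fixed $P$ with $Q$ continuous at $r$ and $v(Q(r))>0$, we have $\hat\theta\to0$ in probability.*

*Proof.* If $v_+<\kappa/2$, rejection has probability $o(1)$ by Lemma 1. Otherwise put $\theta^\circ=\arccos\sqrt{v_-/v_+}$.

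With probability tending to one, $\Gamma_{(d-k)}\le r-\delta_n$ and $\Gamma_{(d+k)}\ge r+\delta_n$. Lemma 1 then gives $\hat\theta\ge\theta^\circ-o_P(1)$. Since $z(\cdot)$ is continuous and increasing, $z(\hat\theta)\ge z(\theta^\circ)-\eta$ with probability tending to one, for every $\eta>0$.

By monotonicity in $z$ and a finite grid, (3) holds uniformly for $z$ in compact subsets of $(0,\infty)$. Apply it at $z(\theta^\circ)-\eta$ and let $\eta\to0$.

In the last case, both $N_-/n$ and $N_+/n$ tend to $v(Q(r))$ in probability. ∎

The final proof reduces a signal with bounded likelihood ratio to a noisy sign. This device is familiar from differential privacy (Kairouz, Oh and Viswanath, 2015).

**Theorem 4.** *Fix $P\in\mathcal P$ with $|\mathbb E[\varepsilon\mid O]|\le\gamma<1$, and dates $t_0<t_1$ with $v(t_0)=\lambda v(t_1)>0$. Let $A_n\in[t_0,t_1]$ be measurable functions of $O_1,\dots,O_n$. Then*
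$$\limsup_nP[L_n(A_n)\ge z]\le\beta(\gamma,\lambda).$$
*For every $\gamma\in[0,1)$ and $\lambda\in(0,1)$, equality holds for some law and some rules that use only data available at $t_0$.*

*Proof.* Put $g=\mathbb E[\varepsilon\mid O]$. Draw a sign $G$ with $\mathbb E[G\mid O]=g/\gamma$, or a fair sign if $\gamma=0$. Independently of $(O,G)$, draw a sign $\zeta$ with mean $\gamma$.

The pair $(O,G\zeta)$ has the same law as $(O,\varepsilon)$, so we may assume $\varepsilon=G\zeta$. Since $\mathbb E[g\mid R,C,T]=0$, the sign $G$ is fair and independent of $(R,C,T)$. Write
$$S_n(t)=\gamma B_n(t)+n^{-1/2}\sum_i(\zeta_i-\gamma)G_iM_i(t),\qquad B_n(t)=n^{-1/2}\sum_iG_iM_i(t).$$

Given all $(O_i,G_i)$, the cutoff is fixed and the last sum has independent centred terms. Its variance is $(1-\gamma^2)v(A_n)+o_P(1)$. Indeed, $M(t)$ is a difference of two classes of type (E3), so $n^{-1}\sum_iM_i(t)^2\to v(t)$ uniformly in probability. The sum of the third absolute moments is at most $8n^{-3/2}\sum_i(1+H_i)^3=o_P(1)$. The Berry–Esseen theorem and Lemma 1 therefore give
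$$P[L_n(A_n)\ge z]=\mathbb E\,\bar\Phi\left(\frac{z-\gamma B_n(A_n)/\sqrt{v(A_n)}}{\sqrt{1-\gamma^2}}\right)+o(1).\tag{9}$$

By (E3) and (1), $B_n$ converges weakly to $B\circ v$ in the supremum norm. Since $v$ is continuous, Brownian scaling shows that $\sup_{[t_0,t_1]}B_n/\sqrt v$ converges in law to $B^*_\lambda$. This proves the upper bound.

For equality, let $R=0$, $C=t_1$ and $T$ be standard exponential, and choose $t_0$ to obtain the given $\lambda$. Let $G$ be an independent fair sign and $\varepsilon=G\zeta$. Let $V=(G,T)$ be recorded by date $t_0$. Then $g=\gamma G$, and the whole path of $B_n$ is known at $t_0$. Choose $A_n$ measurably so that $B_n/\sqrt v$ is within $1/n$ of its supremum on $[t_0,t_1]$. The right side of (9) then tends to $\beta(\gamma,\lambda)$. ∎
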